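\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\PP}{\text{pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\AN}{\text{AN}}
\newcommand{\PA}{\text{PA}}
\newcommand{\CH}{\text{CH}}
\newcommand{\ND}{\text{ND}}
\newcommand{\pre}{\text{pre}}
\newcommand{\var}{\text{var}}
\newcommand{\cov}{\text{cov}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Complete ancestor discovery in linear structural equation models\\ with dependent errors and hidden confounders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which ancestral relations are identifiable in linear structural equation models with $r$ hidden confounders when independence of the errors is replaced by conditions on their means. The least number of confounders needed to explain a given causal order can be read off from least squares coefficients. For fixed $r$, this yields all identifiable ancestors in a polynomial number of steps, without faithfulness, genericity, sparsity or non-Gaussianity. Under a kurtosis bound, we also obtain a polynomial-time procedure with family-wise error control at every sample size. If confounding is absent or pervasive, it recovers every identifiable ancestor and gives a consistent goodness of fit test. Without confounding, its sample complexity is minimax optimal up to logarithmic factors, and up to constants for weak signals.
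\end{abstract}

\section{Introduction}\label{intro}
We show that least squares regression extracts all the information about the causal order that is contained in the linearity of the structural equations.
\begin{description}
\item \hspace*{6mm}
Fix a variable of interest $X_j$ and start with a list of all variables. Delete a variable $X_k$, $k\ne j$, from the list if it has coefficient zero whenever a function of the other listed variables is regressed on the full vector $X$. Repeat this for as long as possible. In the absence of hidden confounders, the variables that remain with $X_j$ are exactly its identifiable ancestors. A variant with $r$ exempt variables does the same when there are $r$ hidden confounders.
\end{description}
Our starting point is the ancestor regression of \citet{sb}. For independent errors and no hidden variables, they prove that non-ancestors of $X_j$ have coefficient zero in the regression of $f(X_j)$ on $X$, and they derive asymptotically valid tests. They also exhibit ancestors that this regression misses. We prove a converse to their result, for functions of several variables and in a much larger model. It allows heteroscedastic and multiplicative noise, shared volatility, effects that vary between units, discrete variables and hidden confounders. We then turn the population statement into a finite-sample procedure.

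For independent errors, identifiability is well understood, both without hidden variables \citep{lingam,hoyer} and with non-Gaussian ones \citep{saleh}. In that setting, \citet{schkoda} count confounders through ranks of cumulant matrices, and \citet{dai} order variables by counting linear combinations that are independent of a given set. Our criterion is related to both, but it needs no independence and is necessary and sufficient. \citet{wkd} construct asymptotic confidence sets for causal orders by a branch-and-bound search. The closest work on dependent errors is by \citet{mesters}. They assume pairwise mean independence, which is weaker than our joint condition for $r=0$, and prove that the order is identifiable for generic parameters when there are no additive confounders. We treat such confounders as well as the non-generic distributions. The latter matter for error control, because no sample size separates them from their generic neighbours.

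Three limitations should be kept in mind. Completeness refers to the model \eqref{eq:model} below, and stronger assumptions can identify more. The number $r$ must be specified, and we show that overstating it leaves nothing identifiable. Finally, our finite-sample constants are conservative, and we report no numerical experiments.

Throughout, $V=\{1,\ldots,p\}$ with $p\ge2$, and $X\in\R^p$ is centered with nonsingular covariance matrix $\Sigma$. We write $X_S$ for the subvector indexed by $S\subseteq V$. In a directed acyclic graph (DAG), $\PA(k)$, $\CH(k)$, $\AN(k)$ and $\ND(k)$ are the parents, children, ancestors and non-descendants of $k$, all excluding $k$. For an order $\pi$ of $V$, $\pre(k)$ is the set of variables before $k$, and $l\succeq k$ means $l\notin\pre(k)$. Identities between random variables hold almost surely. The proofs are in Appendix \ref{app:proof}.

\section{Ancestor regression without independence}
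\subsection{Model and method}\label{mandm}
Fix $0\le r\le p-1$. Let $H\in\R^r$ be unobserved, centered and square integrable. For some DAG on $V$, suppose that
\begin{equation}\label{eq:model}
X_k\leftarrow\sum_{l\in\PA(k)}\theta_{k,l}X_l+\gamma_k^\top H+\Psi_k,\qquad
E(\Psi_k\mid X_{\ND(k)})=0,\quad E(\Psi_kH)=0\qquad(k\in V),
\end{equation}
where $0<\sigma_k^2=\var(\Psi_k)<\infty$. The distribution of $(H,\Psi)$ is otherwise arbitrary. An edge may have weight zero, for instance when a parent only affects the variance of its child. Hidden variables that only rescale the errors do not count towards $r$. For $r=0$, the model merely says that each $E(X_k\mid X_{\ND(k)})$ is linear in the parents.

An order is \emph{$r$-compatible} if the distribution of $X$ arises from \eqref{eq:model} for the complete DAG with this order. If such an order exists, define
\[
\AN_r(j)=\{k:\ k\text{ precedes }j\text{ in every $r$-compatible order}\}.
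\]
Every topological order of a DAG that generates $X$ is $r$-compatible. Also, if $k\notin\AN(j)\cup\{j\}$, some topological order has $j$ before $k$. Hence $\AN_r(j)$ consists of the variables that are ancestors of $j$ in every representation \eqref{eq:model} of the distribution. These are the identifiable ancestors.

Let $Z=\Sigma^{-1}X$. The coefficient of $X_k$ in the least squares regression of $f(X_S)$ on $X$ is $\beta_k^f=E\{Z_kf(X_S)\}$. For $k\notin S$, say that $k$ is \emph{free over $S$} if
\begin{equation}\label{eq:free}
E(Z_k\mid X_S)\in\text{span}\left\{E(Z_l\mid X_S):\ l\notin S\cup\{k\}\right\}.
\end{equation}
Equivalently, there are constants $a_l$ with $\beta_k^f=\sum_{l\notin S\cup\{k\}}a_l\beta_l^f$ for all bounded functions $f$ of $X_S$. Put
\[
h(\pi)=\#\{k\in V:\ k\text{ is not free over }\pre(k)\}.
\]
The following condition holds whenever $X$ has a density.
\begin{description}
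\item[(A1)] Either $r=0$, or no $X_k$ is a function of the other observed variables.
\end{description}

\begin{theorem}\label{theo:main}
Every $r$-compatible order satisfies $h(\pi)\le r$. Under (A1), every order with $h(\pi)\le r$ is $r$-compatible. In particular, $\pi$ is $0$-compatible if and only if $E(Z_k\mid X_{\pre(k)})=0$ for all $k$.
\end{theorem}

Thus $h(\pi)$ is the least number of hidden confounders with which $\pi$ can be the causal order.

It remains to search the $p!$ orders. The vector $Z$ does not depend on the order, so a variable that is free over $S$ is free over every subset of $S$, by iterated expectations. This property makes a greedy search exact.

A \emph{rule} on a finite set $W$ declares certain pairs $(k,S)$ with $S\subseteq W\setminus\{k\}$ to be admissible, in such a way that admissibility is preserved when $S$ shrinks. An order of $W$ is admissible if all pairs $(k,\pre(k))$ are. \emph{Peeling} starts with $S=W$ and deletes any $k\in S$ for which $(k,S\setminus\{k\})$ is admissible, until there is no such $k$. It \emph{succeeds} if it ends with the empty set. Let $C(j)$ be the final set when deleting $j$ is forbidden.

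\begin{lemma}\label{lemm:peel}
Whatever choices are made, peeling succeeds if and only if an admissible order exists. In that case, $C(j)\setminus\{j\}$ is the set of elements that precede $j$ in all admissible orders. Moreover, any two admissible orders are connected by exchanges of neighbours that pass only through admissible orders.
\end{lemma}

This is a standard property of antimatroids \citep{korte}, and the greedy principle goes back to \citet{lawler}. Removing sinks is also common in causal discovery \citep{peters}, where the model is refitted after each removal. Here, deleted variables stay among the regressors, which is why \eqref{eq:free} defines a rule.

\begin{theorem}\label{theo:complete}
Assume (A1). For each $R\subseteq V$ of size $r$, declare $(k,S)$ admissible if $k\in R$ or $k$ is free over $S$, and write $C_R(j)$ for the resulting set $C(j)$. The distribution of $X$ follows the model \eqref{eq:model} if and only if peeling succeeds for some $R$. In that case,
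\[
\AN_r(j)=\bigcap_{R:\ \text{peeling succeeds}}C_R(j)\setminus\{j\}\qquad(j\in V).
\]
All these sets are found with $\mathcal O(p^{r+3})$ evaluations of \eqref{eq:free}. For $r=0$, one may use the rule $E(Z_k\mid X_S)=0$ instead, which is the procedure in Section \ref{intro}.
\end{theorem}

Moving a variable to the end of an order raises $h$ by at most one. Under (A1), if the distribution can already be explained with $r-1$ confounders, every $\AN_r(j)$ is therefore empty. This is a feature of the model: one spare confounder can explain away any single causal claim.

\subsection{Adversarial setups}\label{adv}
By Theorem \ref{theo:complete}, an ancestor is missed only if it is not identifiable. We now describe when this happens.

\paragraph{Independent errors.}
Suppose that the errors are in fact independent, although we do not assume so in the analysis.

\begin{proposition}\label{prop:indep}
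Let $X$ follow \eqref{eq:model} with $r=0$, independent errors and nonzero edge weights. Then $\AN_0(j)=\AN(j)$ for all $j$ if and only if there is no edge $k\to l$ that is the only directed path from $k$ to $l$ and satisfies
\begin{equation}\label{eq:levy}
\sigma_l^2\,\varphi_1'\varphi_2=\theta_{l,k}^2\sigma_k^2\,\varphi_1\varphi_2'.
\end{equation}
Here $\varphi_1$ and $\varphi_2$ are the characteristic functions of $\theta_{l,k}\Psi_k$ and $\Psi_l$.
\end{proposition}

Equation \eqref{eq:levy} is the classical condition for linearity of regression \citep{klr}. If $\varphi_1$ and $\varphi_2$ have no zeros, it says that their logarithms are proportional. It covers the two examples of \citet{sb}, namely two Gaussian terms and two terms with the same distribution. It also covers, for instance, two centered gamma terms with a common scale.

\paragraph{Hidden confounders.}
We call the confounding \emph{pervasive} if the following condition holds. It is void for $r=0$.
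\begin{description}
\item[(A2)] For every $j$, any $r$ of the random variables $E(Z_l\mid X_j)$, $l\ne j$, are linearly independent.
\end{description}

\begin{proposition}\label{prop:hidden}
Let $X$ follow \eqref{eq:model} and satisfy (A1), with $H_1,\ldots,H_r,\Psi_1,\ldots,\Psi_p$ independent. Assume that
\begin{enumerate}
\item[(i)] for each $j$, the variables $E(\xi\mid X_j)$ are linearly independent as $\xi$ ranges over $H_1,\ldots,H_r$ and the $\Psi_k$ with $k\in\AN(j)\cup\{j\}$;
\item[(ii)] any $r$ of the vectors $c_k=\gamma_k/\sigma_k^2-\sum_{l\in\CH(k)}\theta_{l,k}\gamma_l/\sigma_l^2$ are linearly independent.
\end{enumerate}
Then (A2) holds, and
\[
\AN_r(j)=\{k\in\AN(j):\ k\text{ has more than $r$ descendants}\}.
\]
\end{proposition}

When all moments exist, (i) and (ii) hold for generic weights, loadings and cumulants; see the end of the proof. So even if every pair of variables is confounded, only the ancestors with at most $r$ descendants are typically lost.

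\paragraph{Dependent errors.}
Call $A\subseteq V$ \emph{linear} if $E(X\mid X_A)$ is linear in $X_A$. An order is $0$-compatible if and only if all its initial segments are linear. The next result lists all patterns that can occur.

\begin{theorem}\label{theo:univ}
A family $\mathcal L$ of subsets of $V$ is the family of linear sets of some distribution if and only if it contains $\emptyset$ and $V$ and is closed under intersection. The distribution can be chosen to have any prescribed $\Sigma$, a smooth positive density, and the moments of an elliptical distribution up to any prescribed order.
\end{theorem}

Consequently, no method based on moments of a fixed order is complete. Nor can the compatible orders always be described by a partial order. If $p=3$ and only $\{1,2\}$ is not linear, then variable $3$ is an ancestor of $1$ or of $2$, but neither relation is identifiable. Searching for sources first, as in \citet{direct} and \citet{mesters}, can also fail. For $\mathcal L=\{\emptyset,\{1\},\{3\},\{1,2\},V\}$, all residuals from regressions on $X_3$ are mean independent of $X_3$, yet the only compatible order is $1,2,3$.

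\section{Ancestor detection in finite samples}
\subsection{Algorithm and goodness of fit test}\label{alg}
We observe $n$ independent copies of $X$ and assume, for a known $\kappa$, that
\begin{equation}\label{eq:kurt}
E\{(u^\top X)^4\}\le\kappa\,(u^\top\Sigma u)^2\qquad(u\in\R^p).
\end{equation}
There is no restriction on the condition number of $\Sigma$ or on the edge weights.

We handle many functions $f$ at once through kernel embeddings \citep{gretton}. A \emph{nested kernel} is a family $K=(K_S)_{S\subseteq V}$ of continuous positive semidefinite kernels on $\R^p$ such that $K_S(x,y)$ depends only on $(x_S,y_S)$, $K_{S'}-K_S$ is positive semidefinite for $S\subseteq S'$, and $K_V(x,x)\le1$. For a finite signed measure $\nu$, let $\|\nu\|_{K,S}^2=\iint K_S\,d\nu\,d\nu$. This seminorm increases with $S$. We apply it to the measures
\[
\nu_k(B)=E\{Z_k1(X\in B)\}/s_k,\qquad s_k^2=\var(Z_k).
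\]
A continuous function $f$ of $x_A$ with $|f|\le1$ gives the nested kernel $K_S(x,y)=f(x)f(y)1(A\subseteq S)$. For $S\supseteq A$, the value $\|\nu_k\|_{K,S}=|\beta_k^f|/s_k$ is then a standardized coefficient of ancestor regression. A nested kernel that covers all functions is
\begin{equation}\label{eq:kernel}
K_S(x,y)=e^{-1}\prod_{l\in S}\left[1+p^{-1}\exp\{-(x_l-y_l)^2/2\}\right].
\end{equation}

Fix a collection of $M$ nested kernels. For $|R|=r$, $k\notin R$ and $S\subseteq V\setminus(R\cup\{k\})$, define
\begin{equation}\label{eq:rho}
\rho_R(k,S)=\max_K\ \min_{\|a\|_2^2=1/(r+1)}\Big\|\sum_{l\in R\cup\{k\}}a_l\nu_l\Big\|_{K,S}.
\end{equation}
The minimum is given by the smallest eigenvalue of a Gram matrix of size $r+1$. With $R(\pi)$ the set of the last $r$ variables of $\pi$, put
\[
\Delta(\pi)=\max_{k\notin R(\pi)}\rho_{R(\pi)}(k,\pre(k)),\qquad
\Delta_{k\to j}=\min\{\Delta(\pi):\ j\text{ precedes }k\text{ in }\pi\}.
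\]
The signal $\Delta_{k\to j}$ measures the smallest violation of the model that one must accept in order to place $j$ before $k$.

Given a tolerance $\eps\in(0,1]$ and a level $\alpha\in(0,1)$, the algorithm has three steps.
\begin{enumerate}
\item Let $T$ be the least integer with $(7/8)^T\le\eps^2/4000$, and let $m_t=\lceil C_0\kappa\{p+(8/7)^t\}\rceil$ for a large absolute constant $C_0$. For each $k$, with $e_k$ the $k$th unit vector, iterate
\[
w_0=0,\qquad w_{t+1}=w_t+\tfrac12A_t^{-1}(e_k-B_tw_t)\qquad(0\le t<T).
\]
Here $A_t$ and $B_t$ are sample second moment matrices of two fresh batches of size $m_t$, and a pseudoinverse is used if necessary. On a last batch $x_1,\ldots,x_{m_T}$, form the signed measure with mass $(e_k^\top w_T)^{-1/2}\,w_T^\top x_i/m_T$ at $x_i$. Use the zero measure if $e_k^\top w_T\le0$.
\item Repeat this on $L=\lceil4\log(pM/\alpha)\rceil$ disjoint subsamples. For each $k$ and $K$, let $\hat\nu_k$ be a repetition that is within $2\eps/3$ of more than half of the repetitions in $\|\cdot\|_{K,V}$, or the first repetition if there is none. Substitution in \eqref{eq:rho} gives $\hat\rho$ and $\hat\Delta$.
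\item For each $R$ of size $r$, peel $V\setminus R$ under the rule $\hat\rho_R(k,S)\le\eps$. If peeling never succeeds, reject the model and make no claims. Otherwise, for $k\ne j$, put $k\in\widehat{\AN}(j)$ if for every successful $R$ we have $k\notin R$ and either $j\in R$ or $k\in C(j)$.
\end{enumerate}
By Lemma \ref{lemm:peel}, step 3 decides whether the set $\widehat\Pi=\{\pi:\hat\Delta(\pi)\le\eps\}$ is empty, and otherwise returns exactly the relations shared by all its orders. For fixed $r$, the number of arithmetic operations and kernel evaluations is polynomial in $n$, $p$ and $M$.

\begin{theorem}\label{theo:sample}
There is an absolute constant $C$ with the following property. Assume \eqref{eq:kurt} and
\begin{equation}\label{eq:n}
n\ge C\kappa\left\{p\log(2/\eps)+\eps^{-2}\right\}\log(pM/\alpha).
\end{equation}
Then, with probability at least $1-\alpha$, the following statements hold simultaneously for all $r$.
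\begin{enumerate}
\item[(a)] The set $\widehat\Pi$ contains every $r$-compatible order and no order with $\Delta(\pi)>2\eps$.
\item[(b)] If $X$ follows \eqref{eq:model}, the model is not rejected and, for all $j$,
\[
\{k\neq j:\ \Delta_{k\to j}>2\eps\}\subseteq\widehat{\AN}(j)\subseteq\AN_r(j)\subseteq\AN(j).
\]
\end{enumerate}
\end{theorem}

For given $n$, we use the smallest $\eps\in(0,1]$ that satisfies \eqref{eq:n}, and we retain all orders if there is none. The family-wise error rate and the level of the goodness of fit test are then at most $\alpha$ for every $n$. Neither (A1) nor (A2) is needed for this. The smallest $r$ that is not rejected is a lower confidence bound for the number of hidden confounders.

\begin{corollary}\label{corr:cons}
Assume \eqref{eq:kurt}, (A1) and (A2), and let the kernels include \eqref{eq:kernel}. For all sufficiently large $n$, with probability at least $1-\alpha$, the set $\widehat\Pi$ equals the set of $r$-compatible orders. On this event, the model is rejected if it is false, and $\widehat{\AN}(j)=\AN_r(j)$ for all $j$ if it is true. The same holds with $\alpha=1/n$.
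\end{corollary}

For $r=0$, both (A1) and (A2) are void, so the procedure is consistent at every distribution that satisfies \eqref{eq:kurt}. For $r\ge1$, we do not claim consistency without (A2).

\subsection{Optimality}
Let $r=0$, and let the kernels include those given by the functions $\sin(x_j)$, $j\in V$. A procedure has level $\alpha$ on a class of models if, in each of them, it makes a false ancestral claim with probability at most $\alpha$.

\begin{theorem}\label{theo:lower}
Let $0<\alpha\le1/8$ and $0<\delta\le1/11$.
\begin{enumerate}
\item[(a)] Consider the models with independent errors that satisfy \eqref{eq:kurt} with $\kappa=6$. Suppose that a procedure has level $\alpha$ on this class and, within it, claims $k\in\AN(j)$ with probability at least $3/4$ whenever $\Delta_{k\to j}\ge\delta$. Then
\[
n\ge\max\left\{p-2,\ \frac{1}{242\,\delta^2}\log\frac{\lfloor p/2\rfloor}{4\alpha}\right\}.
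\]
\item[(b)] A procedure with level $\alpha$ on all models \eqref{eq:model}, without a kurtosis bound, makes any claim at all with probability at most $\alpha$, whatever the distribution of $X$.
\end{enumerate}
\end{theorem}

Take $\eps=\delta/3$ in Theorem \ref{theo:sample}, with fixed $\kappa\ge6$ and $M$ polynomial in $p$. The optimal sample size is then of order $p+\delta^{-2}\log(p/\alpha)$, up to logarithmic factors on the first term. The bounds agree up to a constant when $\delta^{-2}\ge p\log p$. Part (b), which is in the spirit of \citet{bahadur}, shows that some tail condition such as \eqref{eq:kurt} is unavoidable.

\appendix
\section{Proofs}\label{app:proof}
\subsection{Additional notation}
We write $E_S(\cdot)=E(\cdot\mid X_S)$ and, once an order is fixed, $E_{<k}=E_{\pre(k)}$. Spans and orthogonality of random variables refer to $L^2$. Note that $E(ZX^\top)=I$. For symmetric matrices, $\le$ is the positive semidefinite order and $\|\cdot\|$ is the operator norm.

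\subsection{Previous work}
We use the following consequence of \citet[Theorem 3.1]{oliveira}.
\begin{lemma}\label{lemm:oliveira}
There is an absolute constant $C_1$ with the following property. Let $Y\in\R^p$ satisfy $E(YY^\top)=I$ and $E\{(u^\top Y)^4\}\le\kappa\|u\|_2^4$ for all $u$. If $\tau\in(0,1)$ and $m\ge C_1\kappa\{p+2\log(2/\tau)\}$, the sample second moment matrix of $m$ independent copies of $Y$ is at least $I/2$ with probability at least $1-\tau$.
\end{lemma}
The selection in step 2 of the algorithm is due to \citet{nem}; see also \citet{hsu}. Identity \eqref{eq:dual} below is a form of the familiar low-rank correction to a precision matrix under marginalization \citep{cpw}. For $r=0$, it is the representation of the residuals used by \citet{sb}.

\subsection{Proof of Theorem \ref{theo:main}}
\emph{Necessity.} Let $\pi$ be $r$-compatible. After reducing the dimension of $H$ if necessary, $\cov(H)$ is nonsingular. Each $\Psi_k$ is orthogonal to $H$ and $X_{\pre(k)}$, and hence to all earlier errors. So $(H,\Psi)$ and $(H,X)$ have nonsingular covariance matrices. Write the model as $(I-\Theta)X=\Gamma H+\Psi$, let $D=\text{diag}(\sigma_k^{-2})$, and set
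\[
\tilde Z=(I-\Theta)^\top D\Psi,\qquad G=H-E(HX^\top)Z.
\]
Then $E(\tilde ZX^\top)=I$ and $E(\tilde ZH^\top)=0$. The components of $G$ form a basis of the orthogonal complement of $\text{span}(X)$ in $\text{span}(H,X)$. Each $Z_k-\tilde Z_k$ lies in this complement. Comparing the coefficients of $H$ in the basis $(H,X)$ gives
\begin{equation}\label{eq:dual}
Z_k=\tilde Z_k+c_k^\top G,\qquad \tilde Z_k=\Psi_k/\sigma_k^2-\sum_{l\in\CH(k)}\theta_{l,k}\Psi_l/\sigma_l^2,
\end{equation}
where $c_k^\top$ is the $k$th row of $(I-\Theta)^\top D\Gamma$. For $l\succeq k$ we have $E_{<k}(\tilde Z_l)=0$, and therefore
\begin{equation}\label{eq:rank}
E_{<k}(Z_l)=c_l^\top E_{<k}(G)\qquad(l\succeq k).
\end{equation}
Thus $k$ is free over $\pre(k)$ whenever $c_k$ lies in the span of the $c_l$ with $l$ after $k$. This fails for at most $r$ indices.

\medskip\noindent
\emph{Sufficiency.} Let $R$ be the set of indices counted by $h(\pi)$. We construct a model with $|R|$ confounders. Further ones can be added with zero loadings.

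First, there are numbers $c_{k,l}$ such that
\begin{equation}\label{eq:pivot}
E_{<k}(Z_k)=\sum_{l\in R,\ l\succeq k}c_{k,l}\,E_{<k}(Z_l)\qquad(k\in V).
\end{equation}
We argue backwards along $\pi$. For $k\in R$, the claim is trivial. For $k\notin R$, the left-hand side is a linear combination of the variables $E_{<k}(Z_m)=E_{<k}\{E_{<m}(Z_m)\}$ with $m$ after $k$, to which the induction hypothesis applies. Put $c_{k,l}=0$ for $l\in R\cap\pre(k)$ and $c_k=(c_{k,l})_{l\in R}$.

Next, for $l\in R$, we construct a variable $G_l$ that is orthogonal to $X$ and satisfies $E_{<l}(G_l)=E_{<l}(Z_l)$. Let $F=V\setminus\pre(l)$ and $U=X_F-E_{<l}(X_F)$. By (A1), the matrix $\cov(U)=E(UX_F^\top)$ is nonsingular. With standard normal variables $N_l$ that are independent of each other and of $X$, set
\[
G_l=E_{<l}(Z_l)-U^\top\cov(U)^{-1}E\{X_F\,E_{<l}(Z_l)\}+N_l.
\]
This variable has the required conditional mean and is orthogonal to $X_F$. For $m\in\pre(l)$, we also have $E(G_lX_m)=E(Z_lX_m)=0$. The vector $G=(G_l)_{l\in R}$ is centered, and $\Omega=\cov(G)$ is nonsingular.

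Now define
\[
H=G+\Omega\sum_{k\in V}c_kX_k,\qquad\tilde Z_k=Z_k-c_k^\top G.
\]
By \eqref{eq:pivot}, $E_{<k}(\tilde Z_k)=0$. Since $G$ is orthogonal to $X$, we have $E(\tilde ZX^\top)=I$ and $E(\tilde Z_kH)=-\Omega c_k+\Omega c_k=0$. The space $\text{span}(H,X)=\text{span}(G,X)$ has dimension $|R|+p$. Within it, the $\tilde Z_l$ with $l\succeq k$ are linearly independent and orthogonal to $\text{span}(H,X_{\pre(k)})$. By counting dimensions, they span its orthogonal complement.

Let $\Psi_k$ be the residual of the least squares regression of $X_k$ on $(H,X_{\pre(k)})$. It is nonzero, orthogonal to $H$, and a linear combination of the $\tilde Z_l$ with $l\succeq k$. For these, $E_{<k}(\tilde Z_l)=E_{<k}\{E_{<l}(\tilde Z_l)\}=0$. Hence $E_{<k}(\Psi_k)=0$, which gives \eqref{eq:model}.

If $R$ is empty, no $G_l$ is needed and \eqref{eq:pivot} reads $E_{<k}(Z_k)=0$. Conversely, these identities imply $h(\pi)=0$. This proves the last assertion. \qed

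\subsection{Proof of Lemma \ref{lemm:peel} and Theorem \ref{theo:complete}}
Reversing a successful sequence of deletions gives an admissible order. Conversely, let $\pi$ be admissible and let $S$ be nonempty. The $\pi$-last element $k$ of $S$ satisfies $S\setminus\{k\}\subseteq\pre(k)$ and can be deleted. So peeling cannot stop at $S$.

By the same argument, $j$ is the $\pi$-last element of $C(j)$ for every admissible $\pi$. Now list $C(j)$ in the order $\pi$, followed by the deleted elements in reverse order of deletion. This order is admissible and places every element outside $C(j)$ after $j$. This proves the description of $C(j)$.

For connectedness, let $\pi$ and $\pi'$ be admissible and let $k$ be last in $\pi'$. Then $(k,S)$ is admissible for every $S$. Moving $k$ to the end of $\pi$, one step at a time, only shrinks the predecessor sets of the other elements. All intermediate orders are therefore admissible. Induction on $W\setminus\{k\}$ completes the proof of the lemma.

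An order satisfies $h(\pi)\le r$ if and only if it is admissible for some $R$ of size $r$. So Theorem \ref{theo:complete} follows from Theorem \ref{theo:main} and the lemma. There are at most $p^r$ sets $R$, and each needs $p+1$ runs with at most $p^2$ evaluations. \qed

\subsection{Proof of Proposition \ref{prop:indep}}
We have $\AN_0(j)=\AN(j)$ for all $j$ if and only if every $0$-compatible order is topological. By the connectedness in Lemma \ref{lemm:peel}, this fails if and only if exchanging two neighbours $k,l$ of a topological order gives an order that is compatible but not topological. The pair must then be an edge $k\to l$. The ends of an edge are neighbours in some topological order if and only if there is no other directed path between them.

Consider such an order, and let $A=\pre(k)$ and $U=\theta_{l,k}\Psi_k+\Psi_l$. Both $X_k-\Psi_k$ and $X_l-U$ are linear in $X_A$, and $(\Psi_k,\Psi_l)$ is independent of $X_A$. Hence $E(X_l\mid X_A)$ is linear, and
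\[
E(X_k\mid X_A,X_l)=X_k-\Psi_k+E(\Psi_k\mid U).
\]
The exchanged order is thus compatible if and only if $E(\Psi_k\mid U)$ is linear in $U$. The slope is determined by the variances, so this is equivalent to
\[
E\left\{\left(\sigma_l^2\,\theta_{l,k}\Psi_k-\theta_{l,k}^2\sigma_k^2\,\Psi_l\right)e^{itU}\right\}=0\qquad(t\in\R).
\]
By independence, this is \eqref{eq:levy}. \qed

\subsection{Proof of Proposition \ref{prop:hidden}}
Say that an order satisfies the \emph{rank condition} if, for every $k\notin R(\pi)$, the $r+1$ variables $E_{<k}(Z_l)$, $l\in R(\pi)\cup\{k\}$, are linearly dependent.

\begin{lemma}\label{lemm:rank}
Every $r$-compatible order satisfies the rank condition. Under (A1) and (A2), the converse holds.
\end{lemma}
\begin{proof}
The first statement follows from \eqref{eq:rank}. For the second, take $k\notin R(\pi)$. If $\pre(k)$ is empty, $k$ is free over it. Otherwise, conditioning further on a single $X_j$ with $j\in\pre(k)$ shows by (A2) that the $E_{<k}(Z_l)$, $l\in R(\pi)$, are linearly independent. The linear relation must then involve $Z_k$, so $k$ is free over $\pre(k)$. Hence $h(\pi)\le r$, and Theorem \ref{theo:main} applies.
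\end{proof}

Let $S\neq\emptyset$ and $F$ be disjoint sets with $|F|\le r+1$. Suppose that $U=\sum_{l\in F}a_lZ_l$ satisfies $E_S(U)=0$ for some $a\ne0$. We claim that
\begin{equation}\label{eq:claim}
|F|=r+1,\quad\text{and no element of $F$ has a descendant in $S$.}
\end{equation}
Expand $U$ in the independent variables $H_1,\ldots,H_r,\Psi_1,\ldots,\Psi_p$, and condition on $X_j$ for $j\in S$. By (i), the coefficients of $H$ vanish, as do those of all $\Psi_k$ for which $k$ has a descendant in $S$. Condition (i) also implies that $\cov(H)$ is nonsingular, so \eqref{eq:dual} applies with the $c_k$ of (ii). It gives
\[
0=E(UH)=\cov(G)\sum_{l\in F}a_lc_l.
\]
Hence $\sum_la_lc_l=0$ and $U=\sum_la_l\tilde Z_l$. By (ii), $|F|=r+1$ and all $a_l$ are nonzero. If some element of $F$ has a descendant in $S$, let $k$ be the first one in a topological order. It has no parent in $F$, so $\Psi_k$ has coefficient $a_k/\sigma_k^2\ne0$ in $U$. This contradiction proves \eqref{eq:claim}, and (A2) follows.

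Let $k\in\AN(j)$, and suppose that some $r$-compatible order $\pi$ has $j$ before $k$. If $k\notin R(\pi)$, the rank condition contradicts \eqref{eq:claim} with $F=R(\pi)\cup\{k\}$ and $S=\pre(k)$. So $k$ belongs to the set $F$ of the last $r+1$ variables. Either $F=V$, or the rank condition and \eqref{eq:claim} apply with $S=V\setminus F$. In both cases, all descendants of $k$ lie in $F$, and there are at most $r$ of them.

Conversely, suppose that $k$ has at most $r$ descendants. Take a topological order that ends with $k$ and its descendants, and exchange $k$ and $j$. Only the last $r+1$ positions are affected. So \eqref{eq:rank} for the topological order implies the rank condition for the new order. By Lemma \ref{lemm:rank}, $k\notin\AN_r(j)$. \qed

\medskip
We also verify the remark on genericity. The map from $(\gamma_k)$ to $(c_k)$ is a linear bijection, so (ii) is generic. For (i), write $X_j=\sum_{i=1}^d\omega_i\xi_i$, where all $\omega_i$ are nonzero for generic weights and loadings. If $E(\sum_ib_i\xi_i\mid X_j)=0$, the joint cumulant of $\sum_ib_i\xi_i$ with $q-1$ copies of $X_j$ vanishes. That is, $\sum_ib_i\omega_i^{q-1}\text{cum}_q(\xi_i)=0$. The determinant of these equations for $q=3,\ldots,d+2$ is a nonzero polynomial in the cumulants.

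\subsection{Proof of Theorem \ref{theo:univ}}
The $Z_k$ with $k\notin A$ span the orthogonal complement of $\text{span}(X_A)$ in $\text{span}(X)$. So $A$ is linear if and only if $E_A(Z_k)=0$ for all $k\notin A$. By iterated expectations, linear sets are closed under intersection. Clearly $\emptyset$ and $V$ are linear.

For the converse, we construct $Y=\Sigma^{-1/2}X$ with mean zero, covariance $I$ and characteristic function $\varphi$. Let $\mathcal U_A=\text{span}\{\Sigma^{1/2}e_l:l\in A\}$, so that $\mathcal U_A\cap\mathcal U_B=\mathcal U_{A\cap B}$. The set $A$ is linear if and only if $E(w^\top Ye^{it^\top Y})=0$ for all $t\in\mathcal U_A$ and $w\perp\mathcal U_A$. For real $\varphi$, this means
\begin{equation}\label{eq:grad}
\nabla\varphi(t)\in\mathcal U_A\qquad(t\in\mathcal U_A).
\end{equation}
Let $g_0$ be a spherical $t$ density with covariance $I$ and as many moments as required. Its characteristic function $\varphi_0$ is radial, so it satisfies \eqref{eq:grad} for every $A$.

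For each $B\notin\mathcal L$, let $\bar B\supsetneq B$ be the smallest member of $\mathcal L$ that contains $B$. Choose a nonzero $w_B\in\mathcal U_{\bar B}$ orthogonal to $\mathcal U_B$. Choose $t_B\in\mathcal U_B$ outside all $\mathcal U_A$ with $A\not\supseteq B$, which is possible because these meet $\mathcal U_B$ in proper subspaces. The points $\pm t_B$ are nonzero and distinct. Set
\[
u_B(t)=(w_B^\top t)\,\chi(\|t-t_B\|_2^2),\qquad u(t)=\sum_{B\notin\mathcal L}\{u_B(t)+u_B(-t)\},
\]
where $\chi$ is smooth with $\chi(0)=1$. We take its support so small that the terms of $u$ have disjoint supports and that the support of $u_B$ misses $\mathcal U_A$ whenever $A\not\supseteq B$.

The gradient of $u_B$ at $t$ is a linear combination of $w_B$ and $t-t_B$. Let $A\in\mathcal L$ and $t\in\mathcal U_A$. If $A\supseteq B$, then $A\supseteq\bar B$, so this gradient lies in $\mathcal U_A$. Otherwise it is zero. Hence $u$ satisfies \eqref{eq:grad} for all $A\in\mathcal L$. For $B\notin\mathcal L$, we have $\nabla u(t_B)=w_B\notin\mathcal U_B$.

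Finally, $u$ is real, even, smooth, compactly supported and zero near the origin. It is therefore the Fourier transform of a real Schwartz function $g$ whose moments all vanish. Since $g_0$ decays polynomially, $g_0+\eta g$ is a positive density for small $\eta>0$, with the same moments as $g_0$. Its characteristic function $\varphi_0+\eta u$ satisfies \eqref{eq:grad} exactly for $A\in\mathcal L$. \qed

\subsection{Proof of Theorem \ref{theo:sample}}
The algorithm uses at most $2L\sum_{t\le T}m_t$ observations, which is bounded by the right-hand side of \eqref{eq:n} for large $C$. Fix $k$ and $K$, and write $\|\nu\|=\|\nu\|_{K,V}$ for measures.

\medskip\noindent
\emph{The iteration.} Let
\[
Y=\Sigma^{-1/2}X,\qquad v=\Sigma^{-1/2}e_k/s_k,\qquad u_t=\Sigma^{1/2}w_t/s_k.
\]
Then $\|v\|_2=1$, $Z_k/s_k=v^\top Y$ and $e_k^\top w_t=s_k^2\,v^\top u_t$. Let $\tilde A_t$ and $\tilde B_t$ be the sample second moment matrices of $Y$ on the two batches, and let $\mathcal G_t$ be the event $\tilde A_t\ge I/2$. For large $C_0$, Lemma \ref{lemm:oliveira} gives $\PP(\mathcal G_t)\ge1-2^{-t-5}$, and $m_t\ge16\kappa\max\{p,(8/7)^t\}$.

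Let $P_t=\tilde A_t^{-1}/2$ on $\mathcal G_t$ and $P_t=I/2$ otherwise. Outside an event of probability at most $1/16$, the iterates obey $u_{t+1}=u_t+P_t(v-\tilde B_tu_t)$ for all $t$. From now on, $u_t$ denotes the solution of this recursion.

We have $0\le P_t\le I$. The inequality $\tilde A_t^{-1}\ge2I-\tilde A_t$ on $\mathcal G_t$, together with $E(\tilde A_t)=I$, gives $E(2P_t)\ge\PP(\mathcal G_t)I$. Hence
\[
E\{(I-P_t)^2\}\le I-E(P_t)\le\tfrac58I.
\]
The error $d_t=u_t-v$ satisfies
\[
d_{t+1}=(I-P_t)d_t-P_t(\tilde B_t-I)u_t,
\]
where $u_t$, $P_t$ and $\tilde B_t$ are independent. The two terms are uncorrelated because $E(\tilde B_t)=I$. Put $\mu_t=\|E(d_td_t^\top)\|$, so that $E\|u_t\|_2^2\le2+2p\mu_t$. By \eqref{eq:kurt} and the Cauchy--Schwarz inequality, $\var(a^\top\tilde B_tb)\le\kappa\|a\|_2^2\|b\|_2^2/m_t$ for fixed $a$ and $b$. Therefore
\[
\mu_{t+1}\le\tfrac58\mu_t+\frac{\kappa(2+2p\mu_t)}{m_t}\le\tfrac34\mu_t+\tfrac18(7/8)^t.
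\]
As $\mu_0=1$, induction yields $\mu_T\le q$, where $q=(7/8)^T$.

\medskip\noindent
\emph{One repetition.} Let $\phi$ be the feature map of $K_V$ into its reproducing kernel Hilbert space, so that $\|\phi\|\le1$ and $\|\nu\|=\|\int\phi\,d\nu\|$. Let $Q$ be the Gram matrix of the vectors $E\{Y_i\phi(X)\}$, $i\in V$. The $Y_i$ are orthonormal, so Bessel's inequality gives $\text{tr}(Q)\le1$. In particular, $\|\nu_k\|^2=v^\top Qv\le1$.

Let $\bar\nu$ put mass $u_T^\top\Sigma^{-1/2}x_i/m_T$ at each point $x_i$ of the last batch. A decomposition into bias and variance, given $u_T$, shows that
\[
E\|\bar\nu-\nu_k\|^2\le E(d_T^\top Qd_T)+\frac{E\|u_T\|_2^2}{m_T}\le q+\frac{2+2pq}{m_T}\le2q.
\]
Also $E\{(v^\top d_T)^2\}\le q$. Let $\eta=\eps/9$. By Markov's inequality, both $\|\bar\nu-\nu_k\|\le\eta$ and $|v^\top d_T|\le\eta$, except with probability at most $3q/\eta^2\le1/16$. In that case,
\[
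\|(1+v^\top d_T)^{-1/2}\bar\nu-\nu_k\|\le2\eta+\eta=\eps/3.
\]
On $\bigcap_t\mathcal G_t$, the measure $(1+v^\top d_T)^{-1/2}\bar\nu$ is the output of step 1. So this output is within $\eps/3$ of $\nu_k$ with probability at least $7/8$.

\medskip\noindent
\emph{Selection.} By Hoeffding's inequality, more than half of the repetitions are within $\eps/3$ of $\nu_k$, except with probability at most $\exp(-9L/32)\le\alpha/(pM)$. Any such repetition qualifies in step 2. Since two majorities intersect, every qualifying repetition is within $\eps$ of $\nu_k$. By a union bound, with probability at least $1-\alpha$,
\[
\|\hat\nu_k-\nu_k\|_{K,S}\le\|\hat\nu_k-\nu_k\|_{K,V}\le\eps\qquad\text{for all }k,\ K\text{ and }S.
\]
This event does not involve $r$.

\medskip\noindent
\emph{Conclusion.} The vectors in \eqref{eq:rho} satisfy $\|a\|_1\le1$. On the event above, $|\hat\Delta(\pi)-\Delta(\pi)|\le\eps$ for all orders. If $E_S(\sum_la_lZ_l/s_l)=0$, the $S$-marginal of $\sum_la_l\nu_l$ vanishes, and so do its seminorms $\|\cdot\|_{K,S}$. By Lemma \ref{lemm:rank}, every $r$-compatible order thus has $\Delta(\pi)=0$. This proves (a). Part (b) follows because $\widehat{\AN}(j)$ consists of the variables that precede $j$ throughout $\widehat\Pi$. \qed

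\subsection{Proof of Corollary \ref{corr:cons}}
Expanding \eqref{eq:kernel} writes $K_S$ as a sum of positive semidefinite kernels, one of which is a positive multiple of the Gaussian kernel on $\R^S$. The squared seminorm for the latter is the integral of the squared modulus of the Fourier transform of the $S$-marginal against a Gaussian density. So $\|\nu\|_{K,S}=0$ only if this marginal vanishes. Hence $\Delta(\pi)=0$ implies the rank condition, and Lemma \ref{lemm:rank} shows that $\pi$ is $r$-compatible. There are finitely many orders, and $\eps\to0$ as $n\to\infty$, also for $\alpha=1/n$. Eventually every incompatible order has $\Delta(\pi)>2\eps$, and Theorem \ref{theo:sample} applies. \qed

\subsection{Proof of Theorem \ref{theo:lower}}
In part (a), all errors are Gaussian or Laplace. Their kurtosis is at most $6$, so \eqref{eq:kurt} holds with $\kappa=6$ by independence.

Suppose that $X_k$ is standard normal and $X_j=\theta X_k+\Psi$, where $0<\theta\le1$ and $\Psi$ is an independent Laplace variable with characteristic function $\varphi(t)=(1+t^2/2)^{-1}$. Suppose also that this pair is independent of the other variables. Then $Z_k=X_k-\theta\Psi$, and
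\begin{equation}\label{eq:signal}
\Delta_{k\to j}\ge\frac{E(Z_k\sin X_j)}{s_k}
=\frac{\theta e^{-\theta^2/2}\{\varphi(1)+\varphi'(1)\}}{(1+\theta^2)^{1/2}}
=\frac{2\theta e^{-\theta^2/2}}{9(1+\theta^2)^{1/2}}\ge\frac{\theta}{11}.
\end{equation}

\medskip\noindent
\emph{The logarithmic term.} Under $\mathbb P_0$, let the graph be empty, the odd variables standard normal and the even variables Laplace with variance one. For $1\le i\le m=\lfloor p/2\rfloor$, obtain $\mathbb P_i$ by adding the edge $2i-1\to2i$ with weight $\theta=11\delta$. Shifting this Laplace distribution by $s$ has Kullback--Leibler divergence $\surd2|s|+e^{-\surd2|s|}-1\le s^2$. So the sample satisfies $\text{KL}(\mathbb P_i^n\,\|\,\mathbb P_0^n)\le n\theta^2$.

Let $F_i$ be the event that $2i-1\in\AN(2i)$ is claimed and nothing else. Then $\mathbb P_i^n(F_i)\ge3/4-\alpha\ge1/2$. The $F_i$ are disjoint, and each entails a false claim under $\mathbb P_0$. So $\mathbb P_0^n(F_i)\le\alpha/m$ for some $i$. The data processing inequality gives $n\theta^2\ge\frac12\log\{m/(4\alpha)\}$, as claimed.

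\medskip\noindent
\emph{The dimension term.} Suppose that $1\le n\le p-3$. Let $W=(X_4,\ldots,X_p)$, $N$ and $N'$ be standard normal and let $\Psi$ be Laplace as above, all independent. Set $X_3\leftarrow b^\top W+N$, and consider the two models
\begin{align*}
&X_1\leftarrow N', &&X_2\leftarrow X_1+\Psi;\\
&X_1\leftarrow X_3-b^\top W+\eta N', &&X_2\leftarrow X_3-b^\top W+\Psi.
\end{align*}
In the first, $\Delta_{1\to2}\ge\delta$ by \eqref{eq:signal}. In the second, $1\notin\AN(2)$.

Draw $b\sim\mathcal N(0,s^2I)$ once for the whole sample. The $n\times(p-3)$ data matrix $w$ of $W$ has full row rank almost surely. Given $w$ and the other errors, $wb$ is Gaussian with nonsingular covariance matrix $s^2ww^\top$. So replacing the data column of $X_3$ by $wb$, with all other columns kept, changes the law of the sample by a total variation distance that tends to zero as $s\to\infty$, in both models.

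After this replacement, the columns of $(X_1,X_2)$ are independent of the rest, and the rest has the same law in both models. The pair $(X_1,X_2)$ equals $(N',N'+\Psi)$ in the first model and $(N+\eta N',N+\Psi)$ in the second. As $\eta\to0$, the second law converges to the first in total variation, since the first has a density. The average probability of claiming $1\in\AN(2)$ cannot then be at least $3/4$ in the first model and at most $\alpha$ in the second. Hence $n\ge p-2$.

\medskip\noindent
\emph{Part (b).} Let $\xi_1,\ldots,\xi_p$ be independent of each other and of $X$, equal to $1$ with probability $1-\eta$ and to $-(1-\eta)/\eta$ otherwise. The variables $X_k'=\xi_kX_k$ satisfy $E(X_k'\mid X'_{V\setminus\{k\}})=0$. They follow \eqref{eq:model} with $r=0$ and the empty graph, for which every claim is false. The laws of the samples from $X$ and $X'$ differ by at most $np\eta$ in total variation. Under $X$, a claim is therefore made with probability at most $\alpha+np\eta$. Let $\eta\to0$. \qed

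\end{document}
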